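\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sg}{\mathfrak{S}}

\title[Fundamental groups of normal varieties in characteristic $p$]
{\'Etale fundamental groups of normal and of smooth varieties in positive characteristic}
\author{Claude}
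\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the \'etale fundamental groups of normal varieties in
characteristic $p>0$ with those of smooth varieties.
For every $p$ we construct a normal projective surface in characteristic $p$
whose fundamental group is not that of any smooth variety, proper or not,
over any algebraically closed field.
The obstruction is already visible in the maximal pro-$\ell$ quotient.
It comes from Abel's theorem for the line sections of a Fermat curve.
\end{abstract}

\maketitle

\section{Introduction}

Which groups occur as fundamental groups of algebraic varieties depends on the
singularities that one allows. Over $\mathbb{C}$, every finitely presented
group is the fundamental group of a singular projective variety, see
\cite{simpson,kk}. At the other extreme, a variety with log terminal
singularities has the same fundamental group as its resolution, see
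\cite{kollar,takayama}. Normal varieties lie in between. Arapura, Dimca, and
Hain showed in \cite{adh} that their fundamental groups obey many of the
restrictions known for smooth varieties, which raises the question whether the
two classes of groups coincide.

In this paper, we answer this question for \'etale fundamental groups in
characteristic $p>0$, where few restrictions are known even for smooth
varieties. Finite presentation, proved for smooth projective varieties in
\cite{ess}, holds for all proper varieties by \cite{lss}. The obstruction of
\cite{esst} distinguishes characteristic $p$ from characteristic $0$, but its
examples are smooth. The usual way to exclude a group is to recover
fibrations from it. However, the theorems of Siu, Beauville, and Catanese
\cite{siu,catanese} which do this, and their pro-$\ell$ version \cite{vddb},
were proved by analytic and Hodge-theoretic methods.

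Let $k$ be an algebraically closed field of characteristic $p>0$.

\begin{theorem}[Corollary \ref{cor:full}]\label{main1}
There is a normal projective surface $X$ over $k$ whose \'etale fundamental
group is not isomorphic to that of any smooth variety over any algebraically
closed field.
\end{theorem}

The smooth variety may have any dimension and any characteristic. It need not
be proper or admit a smooth compactification. We do not know of an earlier
example in positive characteristic, even if only smooth projective varieties
over $k$ are to be excluded.

We deduce Theorem \ref{main1} from a statement about the maximal pro-$\ell$
quotient $\pi_1^{\ell}$. Call a prime $\ell$ \emph{admissible} if $\ell\geq 5$
and $p\nmid\binom{\ell}{2}$. Every prime $\ell\equiv-1 \bmod 4p$ is
admissible, so there are infinitely many.

\begin{theorem}[Theorem \ref{thm:obstruction} + Lemma \ref{lem:existence}]\label{main2}
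Let $\mathbb{L}$ be a non-empty finite set of admissible primes. There is a
normal projective surface $X$ over $k$ such that
\[
\pi_1^{\ell}(X)\not\cong\pi_1^{\ell}(Z)
\]
for every $\ell\in\mathbb{L}$ and every smooth variety $Z$ over an
algebraically closed field of characteristic different from $\ell$.
\end{theorem}

Both theorems concern the groups themselves. We make no claim about their
open subgroups.

\subsection*{Method of proofs}

Let $F$ be the Fermat curve of degree $\ell$ and let $C\to F$ be the cover by
the Fermat curve of degree $N$, a large power of $\ell$. We consider the
normalized surface $T$ of $\ell$-tuples of points of $C$ that lie over a line
section of $F$. A finite $\ell$-group $G$ acts on $T$. Multiplying the $\ell$
points coordinatewise gives a rational map from $T$ to a third Fermat curve
$D$. The characters that occur in $H^1(D)$ do not occur in $H^1(T)$, because
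they are ramified along an ample divisor. By the construction of Godeaux and
Serre \cite{serre}, we make the action of $G$ free without changing $H^1$, and
$X$ is the quotient.

Suppose that a smooth variety $Z$ has the same pro-$\ell$ fundamental group,
and let $Z'\to Z$ be the corresponding $G$-cover. We rebuild the above
geometry on $Z'$. Idempotents in the group algebra cut out a factor of the
Albanese variety, and the image of $Z'$ in this factor turns out to be a curve.
The group action forces this curve to be a Fermat curve, and a linear relation
in $H^1$ forces the $\ell$ resulting points of $F$ to be collinear. Hence
$Z'$ has a rational map to $D$. As $Z'$ is smooth, this map is a morphism, and
it produces the characters that we know to be absent.

Showing that the image is a curve requires some care in characteristic $p$. If
$Z'$ is not proper, the vanishing of cup products does not suffice: all
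products of classes pulled back from a supersingular abelian variety vanish on
a small enough open subset. We compare instead the growth of first Betti
numbers in abelian covers, using the covering trick of Pardini \cite{pardini}.
Classes coming from units are excluded with valuations of rank two, as in the
birational anabelian geometry of Bogomolov and Tschinkel \cite{bt}.

Several ingredients of the example have been used before for other purposes.
Fibres of sum maps on products of branched covers appear in \cite{dps}. Kummer
covers whose resolutions fibre over Fermat curves go back to
\cite{hirzebruch}. The rigidity of curves that are Galois over $\PP^1$ with
three branch points underlies Beauville surfaces, see \cite{catanese2}.

\section*{Notation}

All ground fields are algebraically closed, and varieties are integral and
separated. The prime $\ell$ is always invertible in the ground field. We write
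$H^i(Y)$ for $H^i_{\text{\'et}}(Y,\Ql)$ and trivialize Tate twists. Groups act
on cohomology by pullback. If a finite abelian group acts on a vector space
$V$, then $V_{\chi}$ is the eigenspace of a character $\chi$.

An \emph{$\ell$-cover} of a variety $Y$ is a finite \'etale cover, possibly
disconnected, that corresponds to a finite $\pi_1^{\ell}(Y)$-set. A morphism
to an abelian variety $B$ \emph{generates} $B$ if its image lies in no
translate of a proper abelian subvariety. For a smooth variety $Z$, we denote
by $Z\to\Alb(Z)$ the universal morphism to an abelian variety. We use freely
Weil's theorem that a rational map from a smooth variety to an abelian variety
is a morphism. The same then holds for rational maps to smooth projective
curves of positive genus.

\section{Cohomology in degree one}

In this section, we record what the pro-$\ell$ fundamental group knows about
cohomology, and how to make a group action free. The arguments are standard.
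The reader may prefer to start with Section \ref{sec:smooth} and refer back
when needed.

\begin{lemma}\label{lem:transfer}
Let $X$ and $Z$ be normal varieties, possibly over different fields, and fix
an isomorphism $\pi_1^{\ell}(X)\cong\pi_1^{\ell}(Z)$. Let $X'\to X$ and
$Z'\to Z$ be corresponding $\ell$-covers. Then there is an isomorphism
$H^1(X')\cong H^1(Z')$, functorial in the cover, which identifies the kernels
of the cup products $\bigwedge^2H^1\to H^2$. If the covers are connected, it
is induced by an isomorphism $\pi_1^{\ell}(X')\cong\pi_1^{\ell}(Z')$.
\end{lemma}

\begin{proof}
We may assume that $X'$ is connected, so that it corresponds to an open
subgroup $\Pi\subseteq\pi_1^{\ell}(X)$. The kernel of
$\pi_1(X)\to\pi_1^{\ell}(X)$ has no non-trivial $\ell$-quotient. Thus
$\Pi=\pi_1^{\ell}(X')$, and the universal pro-$\ell$ cover has vanishing $H^1$
with coefficients in $\ZZ/\ell^j$. The Hochschild--Serre spectral sequence
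gives
\[
H^1(\Pi,\ZZ/\ell^j)=H^1(X',\ZZ/\ell^j),\qquad
H^2(\Pi,\ZZ/\ell^j)\hookrightarrow H^2(X',\ZZ/\ell^j),
\]
compatibly with cup products. The same holds for $Z'$. Now pass to the limit
over $j$ and tensor with $\Ql$; both operations preserve injectivity.
\end{proof}

\begin{lemma}\label{lem:injective}
Pullback on $H^1$ is injective along
\begin{enumerate}[(i)]
\item a dominant morphism of normal varieties, and
\item a morphism $b:Z\to B$ from a smooth variety that generates the abelian
variety $B$.
\end{enumerate}
In particular, a morphism from a smooth variety to an abelian variety that is
zero on $H^1$ is constant.
\end{lemma}

\begin{proof}
In case (i), the image of the induced map of fundamental groups is open. In
case (ii), the sum map $Z^m\to B$ is dominant for large $m$. It pulls back $w$
to $\sum_i\pr_i^*b^*w$, so (i) applies. For the last claim, translate the
morphism so that it generates an abelian subvariety $B'\subseteq B$, and use
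that $H^1(B)\to H^1(B')$ is surjective.
\end{proof}

\begin{lemma}\label{lem:fibration}
Let $f:Y\to C$ be a morphism from a normal projective surface to a smooth
projective curve with geometrically integral generic fibre. Let $v\in H^1(Y)$.
Assume that $v$ vanishes on a general fibre, or that $v\cup f^*w=0$ for some
non-zero $w\in H^1(C)$. Then $v\in f^*H^1(C)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:injective}, we may replace $Y$ by a resolution. Let
$\iota:\Phi\to Y$ be the normalization of a general fibre.

We first show that the second assumption also gives $\iota^*v=0$. Choose $w'$
such that $w\cup w'$ is the class of a point. For all $v'\in H^1(Y)$ we have
\[
\int_{\Phi}\iota^*v\cup\iota^*v'=\int_Yv\cup v'\cup f^*w\cup f^*w'=0 .
\]
The space $\iota^*H^1(Y)$ is spanned by the Tate module of the image of
$\Pic^0(Y)_{\mathrm{red}}\to\Pic^0(\Phi)$. The cup product on it is the Weil
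pairing of a polarization of this abelian subvariety, hence non-degenerate.
Thus $\iota^*v=0$.

Let $B$ be the cokernel of $\Alb(\Phi)\to\Alb(Y)$. The kernel of $\iota^*$ is
the image of $H^1(B)$. An ample divisor on $B$ has degree $0$ on one fibre of
$f$, hence on all of them. So $Y\to B$ contracts the fibres of $f$ and factors
through $C$.
\end{proof}

\subsection*{Making an action free}

\begin{lemma}[Weak Lefschetz]\label{lem:lefschetz}
Let $Y$ be a projective scheme of pure dimension $n$ on which $\Ql[n]$ is
perverse, and let $H$ be an ample effective Cartier divisor. Then
$H^j(Y)\to H^j(H)$ is bijective for $j<n-1$ and injective for $j=n-1$, and
$\Ql[n-1]$ is perverse on $H$.

The hypothesis on $Y$ holds for a product of normal projective surfaces and
smooth projective varieties.
\end{lemma}

\begin{proof}
Let $u:U\to Y$ be the affine complement of $H$. By \cite[Section 4.1]{bbd}, we
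have $H^j_c(U)=0$ for $j<n$, and $u_!\Ql[n]$ is perverse. The first fact gives
the claim on restriction. The second gives that $\Ql[n-1]$ lies in
${}^pD^{\geq0}(H)$, and it lies in ${}^pD^{\leq0}(H)$ as $\dim H=n-1$.

A normal surface has finitely many singular points, and its punctured
henselizations are connected. So the local cohomology of $\Ql$ at a closed
point vanishes in degrees $0$ and $1$, which means that $\Ql[2]$ is perverse.
Finally, external products of perverse sheaves are perverse.
\end{proof}

\begin{lemma}[Variant of the construction in \cite{serre}]\label{lem:free}
Let a finite group $G$ act on a product $T$ of normal projective surfaces.
There is a normal projective surface $\widetilde{Y}$ with a free $G$-action and
an equivariant morphism $\widetilde{Y}\to T$ which, for every $\ell$, is
bijective on $H^1$ and injective on $H^2$.
\end{lemma}

\begin{proof}
Let $P$ be the projectivization of three copies of the regular representation
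of $G$. The locus in $T\times P$ where the action is not free has codimension
at least $3$. Let $X$ be a surface in the normal projective variety
$(T\times P)/G$ cut out by general very ample divisors. It avoids the image of
this locus, and it is normal by \cite[Theorem 7]{seidenberg}. Its preimage
$\widetilde{Y}\subset T\times P$ is \'etale over $X$, hence normal. Repeated
use of Lemma \ref{lem:lefschetz} shows that
$H^j(T\times P)\to H^j(\widetilde{Y})$ is bijective for $j\leq1$ and injective
for $j=2$. In particular, $\widetilde{Y}$ is connected.
\end{proof}

\section{Maps from smooth varieties to curves}\label{sec:smooth}

The goal of this section is to provide the tools that produce a morphism from a
smooth variety $Z$ to a curve. The ground field has any characteristic other
than $\ell$. We use resolution of singularities only for surfaces.

\subsection{Classes coming from units}

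A unit $u$ on $Z$ has a Kummer class $(u)\in H^1(Z)$. The next two lemmas
together give a criterion for a part of $H^1(Z)$ to meet the cohomology of the
Albanese variety.

\begin{lemma}\label{lem:units}
Let a finite abelian group $A$ act on a smooth quasi-projective variety $Z$.
Let $\varepsilon\in\ZZ[A]$ be a positive multiple of an idempotent of $\QQ[A]$.
If $\varepsilon$ acts as zero on $\Alb(Z)$, then $\varepsilon H^1(Z)$ is
spanned by Kummer classes of units.
\end{lemma}

\begin{proof}
Normalizing a projective compactification of $Z/A$ in $Z$ gives an equivariant
normal projective compactification $\overline{Z}$. The group
$\Cl^0(\overline{Z})$ of algebraically trivial Weil divisor classes is,
functorially, the group of points of the dual of $\Alb(Z)$, see
\cite[Chapters IV and VI]{lang}. The quotient
$\Cl(\overline{Z})/\Cl^0(\overline{Z})$ is finitely generated by the theorem of
the base \cite{ln}. Thus $\varepsilon\Cl(\overline{Z})$ is finitely generated,
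and so is its quotient $\varepsilon\Pic(Z)$. It follows that $\varepsilon$
kills $T_{\ell}\Pic(Z)$.

Let $U$ be the finitely generated group of units modulo constants. The Kummer
sequence
\[
0\to U\otimes\ZZ_{\ell}\to H^1(Z,\ZZ_{\ell})\to T_{\ell}\Pic(Z)\to0
\]
gives $\varepsilon H^1(Z)\subseteq U\otimes\Ql$. Applying $\varepsilon$ once
more, we obtain $\varepsilon H^1(Z)=(\varepsilon U)\otimes\Ql$.
\end{proof}

\begin{lemma}\label{lem:residue}
Let $Z$ be a smooth variety and let $W\subseteq H^1(Z)$ be spanned by Kummer
classes of units. Assume that the cup product on $W$ has one-dimensional image,
and that the resulting alternating form is non-degenerate. Then $\dim W=2$.
\end{lemma}

\begin{proof}
Let $(u_1),\dots,(u_r)$ span $W$. If the image of
$(u_1,\dots,u_r):Z\to\mathbb{G}_m^r$ were contained in an affine curve, then
all products $(u_i)\cup(u_j)$ would vanish. So we may assume that $u_1$ and
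$u_2$ are algebraically independent.

Complete them to a transcendence basis of the function field $E$ of $Z$, and
extend the $u_1$-adic valuation to a discrete valuation $v$ of $E$. Then
$v(u_1)>0$, $v(u_2)=0$, and the residue $\overline{u}_2$ is non-constant.
Choose a discrete valuation $v'$ of the residue field with
$v'(\overline{u}_2)\neq0$. Fix a uniformizer $t$ for $v$, and let $s(f)$ be the
value of $v'$ on the residue of $ft^{-v(f)}$, for $f\in E^{\times}$.

The composite of the two residue maps in Galois cohomology is a map
$H^2(E,\ZZ/\ell^j)\to\ZZ/\ell^j$. In the limit we obtain a linear form
$\partial$ on $H^2(Z)$. By the formula for the tame symbol, up to a fixed sign,
\[
\partial\bigl((f)\cup(f')\bigr)=v(f)s(f')-v(f')s(f)
\]
for all units $f,f'$. This alternating form on $W$ has rank at most $2$, and it
is non-zero on the pair $(u_1),(u_2)$. By assumption, it is then
non-degenerate.
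\end{proof}

\subsection{Betti numbers of abelian covers}

\begin{lemma}\label{lem:bertini}
Let $Y$ be a smooth variety and let $\varphi:Y\to\PP^m$ have image of dimension
at least $2$. For a general hyperplane $H$, the preimage $\varphi^{-1}(H)$ is
irreducible. If $Y_H$ is the normalization of its reduction, then
$\pi_1^{\ell}(Y_H)\to\pi_1^{\ell}(Y)$ is surjective.
\end{lemma}

\begin{proof}
The Frattini quotient of $\pi_1^{\ell}(Y)$ is dual to $H^1(Y,\ZZ/\ell)$, hence
finite. Let $Y^+\to Y$ be the corresponding cover. By Bertini's irreducibility
theorem \cite[Corollaire 6.11]{jouanolou}, the preimage of $H$ in $Y^+$ is
irreducible. Thus $Y^+\times_YY_H$ is connected. So $\pi_1^{\ell}(Y_H)$
surjects onto the Frattini quotient, and therefore onto $\pi_1^{\ell}(Y)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $b:Z\to B$ be a morphism from a smooth variety to an abelian variety of
dimension $\delta$, with image of dimension at least $2$. For a power $n$ of
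$\ell$, let $Z_n\to Z$ be the pullback of $[n]:B\to B$. Then
\[
\dim H^1(Z_n)=O(n^{2\delta-2}).
\]
\end{lemma}

\begin{proof}
If a morphism to $Z$ is surjective on $\pi_1^{\ell}$, then its base change to
$Z_n$ is injective on $H^1$. So we may replace $Z$ by an affine open subset. As
long as $\dim Z\geq3$, Lemma \ref{lem:bertini} also allows us to replace $Z$ by
a general hyperplane section. This is smooth, and its image in $B$ still has
dimension at least $2$. Thus we may assume that $Z$ is a surface and that $b$
is generically finite.

Choose a smooth projective compactification $\overline{Z}$ whose boundary is a
divisor $\partial$. The morphism $b$ extends to $\overline{Z}$. Let $H$ be very
ample on $B$ and put $h=b^*H$. Choose an ample divisor $L$ on $\overline{Z}$
such that $L-K_{\overline{Z}}-\partial$ is ample. Let
$p_n:\overline{Z}_n\to\overline{Z}$ be the pullback of $[n]$, and let
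$b_n:\overline{Z}_n\to B$ be the second projection. Let $\Gamma$ be the
pullback under $b_n$ of a general member of $|H|$. Then $n^2\Gamma$ is
numerically equivalent to $p_n^*h$. As $p_n$ has degree $n^{2\delta}$, we get
\[
p_n^*L\cdot\Gamma=n^{2\delta-2}L\cdot h,\qquad \Gamma^2=n^{2\delta-4}h^2.
\]

Let $\overline{Y}$ be a connected component of $\overline{Z}_n$. Put
$Y=\overline{Y}\cap Z_n$ and $\Gamma_Y=\Gamma|_{\overline{Y}}$. By Lemma
\ref{lem:bertini}, $\Gamma_Y$ is a multiple of an integral curve $\Gamma_0$,
and $H^1(Y)$ injects into $H^1$ of the normalization of $\Gamma_0\cap Y$. The
genus of this curve is at most the arithmetic genus of $\Gamma_0$, and it has
at most $p_n^*\partial\cdot\Gamma_0$ punctures. Since $p_n$ is \'etale and
$\Gamma_Y^2\geq1$, adjunction gives
\[
\dim H^1(Y)\leq2+\bigl(p_n^*(K_{\overline{Z}}+\partial)+\Gamma_0\bigr)\cdot\Gamma_0
\leq p_n^*L\cdot\Gamma_Y+3\Gamma_Y^2 .
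\]
The lemma follows by summing over the components.
\end{proof}

\section{The surface of collinear points}

In this section, we construct the surface $T$ and determine the parts of its
first cohomology that we need.

\subsection{Fermat curves}

Let $n$ be invertible in the ground field. We denote by $F_n$ the curve
$x^n+y^n+z^n=0$ and by $M_n=\mu_n^3/\mu_n$ its group of diagonal automorphisms.
Let $I_1,I_2,I_3\subset M_n$ be the images of the three factors $\mu_n$. We
recall two standard facts.
\begin{itemize}
\item The map $F_n\to F_n/M_n=\PP^1$ is the maximal abelian cover of exponent
$n$ that is \'etale outside three given points. Its inertia groups are
$I_1,I_2,I_3$.
\item The eigenspace $H^1(F_n)_{\chi}$ is a line if $\chi$ is non-trivial on
each $I_j$, and it is zero otherwise.
\end{itemize}
The next two lemmas hold in every characteristic other than $\ell$.

\begin{lemma}\label{lem:identity}
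Let $\ell$ be odd, and let $P_1+\dots+P_{\ell}$ be a line section of
$F_{\ell}$, with $P_i=(x_i:y_i:z_i)$. Then
\[
x_1\cdots x_{\ell}+y_1\cdots y_{\ell}+z_1\cdots z_{\ell}=0 .
\]
\end{lemma}

\begin{proof}
View the $P_i$ as vectors in a two-dimensional space with a symplectic form
$\langle\,,\rangle$. On this space, the three coordinates have the form
$\langle\xi_j,-\rangle$ for vectors $\xi_1,\xi_2,\xi_3$. For some constant
$c\neq0$ and all vectors $P$ we have
\[
\sum_{j=1}^3\langle\xi_j,P\rangle^{\ell}=c\prod_{i=1}^{\ell}\langle P,P_i\rangle .
\]
Add up these equations for $P=\xi_1,\xi_2,\xi_3$. The left side gives zero, as
the form is alternating and $\ell$ is odd. The right side gives $c$ times the
expression in the statement.
\end{proof}

The following is a special case of Max Noether's theorem on linear series on
plane curves.

\begin{lemma}\label{lem:noether}
Let $\ell\geq5$, and let $E$ be a reduced divisor of degree $\ell$ on
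$F_{\ell}$ such that $|E|$ has no base point. Then $E$ is a line section.
\end{lemma}

\begin{proof}
We have $h^0(E)\geq2$, and the canonical bundle is $\OO(\ell-3)$. By
Riemann--Roch, $E$ fails to impose independent conditions on plane curves of
degree $d=\ell-3$. If at most $2d+1$ points of the plane fail to impose
independent conditions in degree $d$, then $d+2$ of them are collinear, see
\cite[Proposition 1]{egh}. As $\ell\leq2d+1$, we get $E+P=H+Q$ for a line
section $H$ and points $P,Q$.

Since $\OO(\ell-4)$ has no base point, Riemann--Roch gives $h^0(H+Q)=h^0(H)$.
Thus $Q$ is a base point of $|E+P|$. This forces $Q=P$, and so $E=H$.
\end{proof}

\subsection{Ordered line sections}

For the rest of this section we work over $k$, with an admissible prime $\ell$.
Put $F=F_{\ell}$. Let $\check{\PP}$ be the dual plane, and let
$\check{F}\subset\check{\PP}$ be the dual curve. It is the image of $F$ under
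$(x^{\ell-1}:y^{\ell-1}:z^{\ell-1})$, so it is irreducible and not contained in
a line. The incidence variety $I\subset F\times\check{\PP}$ is a $\PP^1$-bundle
over $F$. It is finite of degree $\ell$ over $\check{\PP}$, and \'etale outside
$\check{F}$.

\begin{definition}[Ordered line sections]
Let $S$ be the normalization of the reduced subscheme of $F^{\ell}$ formed by
the tuples whose sum is a line section. We denote the projections by
$s_1,\dots,s_{\ell}:S\to F$.
\end{definition}

\begin{lemma}\label{lem:S}
The scheme $S$ is an irreducible surface, finite over $\check{\PP}$ and \'etale
outside $\check{F}$. The generic fibre of $s_1$ is geometrically integral.
\end{lemma}

\begin{proof}
The morphism $F^{\ell}\to\Sym^{\ell}F$ is finite and flat, so every component
of $S$ is finite and surjective over $\check{\PP}$. Outside $\check{F}$, the
scheme $S$ is the $\Sg_{\ell}$-torsor of orderings of the fibres of
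$I\to\check{\PP}$.

We claim that a general tangent line meets $F$ in one double point and $\ell-2$
simple points. Let $P=(x:y:z)$ be a general point of $F$, and put
$(u,v,w)=(x^{\ell},y^{\ell},z^{\ell})$. On the line
$t\mapsto(x(1+vt):y(1-ut):z)$, the equation of $F$ becomes
\[
-\tbinom{\ell}{2}uvw\,t^2+O(t^3).
\]
So this line is the tangent at $P$. The order of contact is $2$ because $\ell$
is admissible. Any point with the same tangent has the form
$(\alpha x:\beta y:z)$ with $\alpha^{\ell-1}=\beta^{\ell-1}=1$. It lies on $F$
only if $(\alpha-1)u+(\beta-1)v=0$. As $P$ is general, this forces
$\alpha=\beta=1$, which proves the claim.

Since $I$ is normal, the inertia group at the generic point of $\check{F}$ thus
has orbits of sizes $2,1,\dots,1$ on the sheets of $I\to\check{\PP}$. The
monodromy group is therefore a transitive subgroup of $\Sg_{\ell}$ containing a
transposition. As $\ell$ is prime, it is $\Sg_{\ell}$. Hence $S$ is
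irreducible, and $S/\Sg_{\ell-1}=I$, where $\Sg_{\ell-1}$ is the stabilizer of
the first index.

Let $S\to\widetilde{F}\to F$ be the Stein factorization of $s_1$. Every
transposition $\tau\in\Sg_{\ell-1}$ generates the inertia group of some curve
$R\subset S$ lying over $\check{F}$, so it fixes $R$ pointwise. The map $s_1$
is not constant on $R$, since $\check{F}$ is not contained in a line. Thus $R$
surjects onto $\widetilde{F}$, and $\tau$ acts trivially on $\widetilde{F}$. It
follows that $k(\widetilde{F})\subseteq k(I)$, and so $\widetilde{F}=F$.
Finally, $k(S)/k(F)$ is separable because $k(S)/k(I)$ and $k(I)/k(F)$ are.
\end{proof}

\subsection{The Kummer cover and its cohomology}

Choose a dense open subset $F^{\circ}\subset F\setminus\{xyz=0\}$ on which
$\mathcal{R}=R^1s_{1*}\Ql$ is lisse. Only finitely many characters of
$\pi_1(F^{\circ})$ occur as subrepresentations of $\mathcal{R}$. We fix a power
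$N\geq\ell^2$ of $\ell$ such that none of them has order $N/\ell$.

Put $C=F_N$ and $M=M_N$. Raising the coordinates to the power $N/\ell$ gives a
Galois cover $q:C\to F$. Its group is $K=M_{N/\ell}$, the subgroup of $\ell$-th
powers in $M$. It is branched over $F\cap\{xyz=0\}$. We write $K_P$ for the
inertia group over a point $P$ of this set. These groups generate $K$.

\begin{definition}[The surface $T$ and the group $G$]
Let $T$ be the normalization of $S\times_{F^{\ell}}C^{\ell}$, with projections
$c_1,\dots,c_{\ell}:T\to C$. Put
\[
A=\{(g_1,\dots,g_{\ell})\in M^{\ell}: g_1\equiv\dots\equiv g_{\ell}\bmod K\},
\qquad G=A\rtimes\langle\sigma\rangle,
\]
where $\sigma$ is the cyclic shift of the factors. Here $M^{\ell}$ and
$K^{\ell}$ denote direct products. We write $A_1=1\times K^{\ell-1}$ for the
kernel of $\pr_1:A\to M$, and $\nu:K^{\ell}\to K$ for the product map.
\end{definition}

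The group $G$ is an $\ell$-group. It acts on $T$, because the diagonal action
of $M/K$ on $F^{\ell}$ preserves line sections. We orient $\sigma$ so that
$c_i=c_1\circ\sigma^{i-1}$.

\begin{lemma}\label{lem:inertia}
Let $P\in F\cap\{xyz=0\}$. The copy of $K_P$ in the $i$-th factor of $K^{\ell}$
fixes $(q\circ c_i)^{-1}(P)$ pointwise. Moreover, $T$ is irreducible.
\end{lemma}

\begin{proof}
A component $\Gamma$ of $s_i^{-1}(P)$ is a curve, and it maps onto the pencil
of lines through $P$. A general line in this pencil is not tangent to $F$ and
contains no other point of $F\cap\{xyz=0\}$. At the generic point of $\Gamma$,
the map $s_i$ is therefore the composite of an \'etale map to $I$ and the
projection $I\to F$. So $s_i$ is smooth there, while the $s_j$ with $j\neq i$
avoid the branch locus of $q$.

Hence the inertia group of $T\to S$ along $\Gamma$ is the copy of $K_P$ in the
$i$-th factor. It fixes every curve over $\Gamma$ pointwise, which is the first
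claim. As $i$ and $P$ vary, these inertia groups generate $K^{\ell}$. This
gives the second claim.
\end{proof}

We collect the properties of $T$ that enter the obstruction.

\begin{definition}[Abel type]\label{def:abel}
Let $Y$ be a normal projective variety with a $G$-action, and let $c:Y\to C$ be
a surjective morphism that is equivariant for $\pr_1:A\to M$. We say that
$(Y,c)$ is \emph{of Abel type} if the following hold.
\begin{enumerate}[(i)]
\item For every character $\chi$ of $M$ of order $N$, we have
$H^1(Y)_{\chi\circ\pr_1}=c^*H^1(C)_{\chi}$.
\item If $v\in H^1(Y)^{A_1}$ and $v\cup c^*w=0$ for some non-zero
$w\in H^1(C)$, then $v\in c^*H^1(C)$.
\item We have $\sum_{i=0}^{\ell-1}(\sigma^i)^*c^*w=0$ for all $w\in H^1(C)^K$.
\item For every non-trivial character $\theta$ of $K$, we have
$H^1(Y)_{\theta\circ\nu}=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:T}
The pair $(T,c_1)$ is of Abel type.
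\end{lemma}

\begin{proof}
The quotient $T_1=T/A_1$ is the normalization of $S\times_FC$, formed with
respect to $s_1$. We have $H^j(T_1)=H^j(T)^{A_1}$. By Lemma \ref{lem:S}, the
generic fibre of $T_1\to C$ is geometrically integral. So (ii) follows from
Lemma \ref{lem:fibration}.

For (i), let $v\in H^1(T_1)_{\chi}$ and put $C^{\circ}=q^{-1}(F^{\circ})$.
Restricting $v$ to the fibres gives a section of $q^*\mathcal{R}$ over
$C^{\circ}$ on which $K$ acts through $\chi|_K$. This character has order
$N/\ell$. A non-zero section would give a rank one subsheaf of $\mathcal{R}$ of
order $N/\ell$, contrary to the choice of $N$. Thus $v$ vanishes on a general
fibre, and Lemma \ref{lem:fibration} applies again.

For (iii), note that $H^1(C)^K=q^*H^1(F)$ and that the morphism
$\sum_iq\circ c_i:T\to\Pic^{\ell}(F)$ is constant.

For (iv), choose $P\in F\cap\{xyz=0\}$ such that $\theta$ is non-trivial on
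$K_P$. Put
\[
\Delta=\bigcup_{i=1}^{\ell}(q\circ c_i)^{-1}(P).
\]
As $T\to F^{\ell}$ is finite, $\Delta$ is the support of an ample Cartier
divisor. By Lemma \ref{lem:lefschetz}, $H^1(T)$ injects into $H^1(\Delta)$. By
Lemma \ref{lem:inertia}, the character $\theta\circ\nu$ is non-trivial on the
stabilizer of every point of $\Delta$. So the $\theta\circ\nu$-part of the
direct image of $\Ql$ under $\Delta\to\Delta/K^{\ell}$ has zero stalks. Hence
$H^1(\Delta)_{\theta\circ\nu}=0$.
\end{proof}

\begin{lemma}\label{lem:existence}
Let $\mathbb{L}$ be a non-empty finite set of admissible primes. There is a
normal projective surface $X$ over $k$ which has, for every
$\ell\in\mathbb{L}$, a connected \'etale Galois cover of Abel type with the
group $G$ attached to $\ell$.
\end{lemma}

\begin{proof}
Write $T_{\ell}$ and $G_{\ell}$ for the surface and the group attached to
$\ell$. Apply Lemma \ref{lem:free} to the action of $\prod G_{\ell}$ on
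$\prod T_{\ell}$, and put $X=\widetilde{Y}/\prod G_{\ell}$.

Fix $\ell\in\mathbb{L}$ and let $Y$ be the quotient of $\widetilde{Y}$ by the
product of the other groups. Then $Y\to X$ is an \'etale $G_{\ell}$-cover. Let
$c$ be the composite $Y\to T_{\ell}\to C$. We have
\[
H^1(Y)=H^1(T_{\ell})\oplus V_0,
\]
where $V_0$ comes from the other factors and $G_{\ell}$ acts trivially on it.
In particular, $c$ is non-constant, and conditions (i), (iii), and (iv) pass
from $T_{\ell}$ to $Y$.

For (ii), write $v=v_1+v_0$ according to this decomposition. By the injectivity
on $H^2$, the relation $v\cup c^*w=0$ already holds on the product of the
surfaces. The K\"unneth formula gives $v_0=0$ and $v_1\cup c_1^*w=0$. We
conclude by Lemma \ref{lem:T}.
\end{proof}

\section{The obstruction}

In this section, we prove that a cover of Abel type prevents the pro-$\ell$
fundamental group from being that of a smooth variety. Together with Lemma
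\ref{lem:existence}, this gives Theorem \ref{main2}.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a normal projective variety over $k$ with an \'etale $G$-cover
$(Y,c)$ of Abel type. Let $Z$ be a smooth variety over an algebraically closed
field $k'$ of characteristic different from $\ell$. Then
$\pi_1^{\ell}(X)\not\cong\pi_1^{\ell}(Z)$.
\end{theorem}

We assume that the two groups are isomorphic and fix an isomorphism. By Chow's
lemma, $Z$ has a quasi-projective open subset whose complement has codimension
at least $2$. By purity of the branch locus, we may replace $Z$ by this subset.

As $G$ is an $\ell$-group, $Y$ corresponds to a connected \'etale $G$-cover
$Z'\to Z$. By Lemma \ref{lem:transfer}, we identify
$\pi_1^{\ell}(Y)=\pi_1^{\ell}(Z')$ and $H^1(Y)=H^1(Z')$. We regard $H^1(C)$ as
a subspace of $H^1(Z')$ by means of $c^*$. The four conditions of Definition
\ref{def:abel} then hold for $H^1(Z')$. Moreover, $c^*$ is injective on
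$H^2(C)$ because $Y$ is projective. So the cup product of $Z'$ has
one-dimensional image on $H^1(C)$, and it induces the usual symplectic form up
to a scalar.

\subsection{Recovering the Fermat curve}

\begin{lemma}\label{lem:curve}
There is a smooth projective curve $C'$ over $k'$ with a faithful $M$-action
and a dominant morphism $c':Z'\to C'$, equivariant for $\pr_1:A\to M$, such
that
\[
c'^*H^1(C')\subseteq H^1(C).
\]
\end{lemma}

\begin{proof}
Write the characters of $M$ as triples in $(\ZZ/N)^3$ with sum zero. As
$\ell\geq5$, the characters $\chi_1=(1,1,-2)$ and $\chi_2=(1,-2,1)$ form a
basis of the character group. Let $e_j\in\QQ[A]$ be the sum of the idempotents
of the characters $\chi\circ\pr_1$, where $\chi$ runs through the generators of
$\langle\chi_j\rangle$. Put $\varepsilon_j=|A|e_j\in\ZZ[A]$.

By condition (i), $\varepsilon_jH^1(Z')$ is the sum of the lines
$H^1(C)_{\chi}$ for these $\chi$. It has dimension $N-N/\ell>2$. The cup
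product is non-degenerate on it, since this set of characters is closed under
inversion. By Lemmas \ref{lem:units} and \ref{lem:residue}, the element
$\varepsilon_j$ does not act as zero on $\Alb(Z')$.

Put $\varepsilon=\varepsilon_1+\varepsilon_2$ and $B=\varepsilon\Alb(Z')$, and
let $\delta=\dim B$. For a point $z\in Z'$, the zero-cycle $\varepsilon[z]$ has
degree $0$, so it has a well-defined class $\operatorname{alb}(\varepsilon[z])$
in $\Alb(Z')$. Define
\[
b:Z'\to B,\qquad b(z)=\varepsilon\cdot\operatorname{alb}(\varepsilon[z]).
\]
This morphism is $A$-equivariant, and $A_1$ acts trivially on $B$. Up to a
translation, $b$ is the Albanese map followed by
$\varepsilon^2=|A|\varepsilon$. So $b$ generates $B$, and by Lemma
\ref{lem:injective} it embeds $H^1(B)$ into
$\varepsilon H^1(Z')\subseteq H^1(C)$. A generator of $\langle\chi_j\rangle$
occurs in $H^1(B)$ for $j=1,2$. Thus $M$ acts faithfully on $H^1(B)$.

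We claim that the image of $b$ is a curve. Since
$b^*H^1(B)\subseteq H^1(C)$, we may replace $b$ by a multiple and assume that
$b_*$ factors as
\[
\pi_1^{\ell}(Z')=\pi_1^{\ell}(Y)\xrightarrow{c_*}\pi_1^{\ell}(C)\to T_{\ell}B .
\]
For a power $n$ of $\ell$, the last map defines a $B[n]$-torsor $C_n\to C$. The
cover $Y\times_CC_n$ of $Y$ corresponds to the pullback $Z'_n\to Z'$ of
$[n]:B\to B$. Lemmas \ref{lem:transfer} and \ref{lem:injective} and the Hurwitz
formula give
\[
\dim H^1(Z'_n)=\dim H^1(Y\times_CC_n)\geq\dim H^1(C_n)\geq(2g(C)-2)\,n^{2\delta}.
\]
By Lemma \ref{lem:growth}, the image of $b$ has dimension at most $1$. It
generates $B\neq0$, so the claim follows.

Let $C'$ be the normalization of the closure of the image, and let
$c':Z'\to C'$ be the induced morphism. The group $M=A/A_1$ acts on $C'$. The
action is faithful, since $H^1(B)$ embeds into $H^1(C')$.

Let $v\in H^1(C')$. As $\dim H^1(B)\geq2$, there is a non-zero $w\in H^1(B)$
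with $v\cup w=0$ on $C'$. Then $c'^*v\cup b^*w=0$, and $c'^*v$ is invariant
under $A_1$. Condition (ii) gives $c'^*v\in H^1(C)$.
\end{proof}

\begin{lemma}\label{lem:fermat}
The curve $C'$ is isomorphic to the Fermat curve $F_N$ over $k'$, in such a way
that $M$ is identified with its group of diagonal automorphisms.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:curve} and \ref{lem:injective}, $H^1(C')$ is an
$M$-submodule of $H^1(C)$. Hence $H^1(C')^{I_j}=0$ for $j=1,2,3$. So the curves
$C'/I_j$ and $C'/M$ have genus $0$. The cover $C'/I_j\to C'/M$ is cyclic of
degree $N$, which is invertible in $k'$. It therefore has exactly two branch
points.

For $i\neq j$ we have $I_i\cap I_j=1$, so $C'$ is the compositum of $C'/I_i$
and $C'/I_j$. Thus every branch point of $C'\to C'/M$ is a branch point of at
least two of the three cyclic covers. There are at most three such points. So
$C'$ is a subcover of the maximal abelian cover of exponent $N$ that is \'etale
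outside three points. Both have degree $N^2$, so they are equal.
\end{proof}

\subsection{Recovering the third curve}

From now on, all Fermat curves are taken over $k'$, and $C'=F_N$. The subgroup
$K$ of $\ell$-th powers in $M$ is identified with $M_{N/\ell}$. The quotient by
$K$ is the map $q':F_N\to F_{\ell}$ that raises the coordinates to the power
$N/\ell$. Put
\[
c'_i=c'\circ\sigma^{i-1},\qquad s'_i=q'\circ c'_i\qquad(1\leq i\leq\ell).
\]
For $g=(g_1,\dots,g_{\ell})\in A$, the first component of
$\sigma^{i-1}g\sigma^{1-i}$ is $g_i$. Therefore $c'_i(gz)=g_ic'_i(z)$.

\begin{lemma}\label{lem:collinear}
For general $z\in Z'$, the divisor $E_z=s'_1(z)+\dots+s'_{\ell}(z)$ is a line
section of $F_{\ell}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curve}, we have $s_1'^*H^1(F_{\ell})\subseteq H^1(C)^K$.
Condition (iii) then says that the morphism $Z'\to\Pic^{\ell}(F_{\ell})$,
$z\mapsto[E_z]$, is zero on $H^1$. By Lemma \ref{lem:injective}, it is
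constant. So all the $E_z$ lie in one complete linear system. This system has
no base point, because every $s'_i$ is dominant.

Suppose that $s'_i=s'_j$ for some $i\neq j$. As $\ell$ is prime, $s'_1$ is then
invariant under $\sigma$, and the class of $E_z=\ell s'_1(z)$ is constant. This
is impossible, since $F_{\ell}$ embeds into its Jacobian and multiplication by
$\ell$ is finite. Thus $E_z$ is reduced for general $z$, and Lemma
\ref{lem:noether} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
For general $z\in Z'$, no coordinate of any $c'_i(z)$ vanishes. Let
$m(z)\in\PP^2$ be the coordinatewise product of $c'_1(z),\dots,c'_{\ell}(z)$.
By Lemmas \ref{lem:collinear} and \ref{lem:identity}, the $(N/\ell)$-th powers
of the coordinates of $m(z)$ add up to zero. So $m$ is a rational map from $Z'$
to $D=F_{N/\ell}$. As $N/\ell\geq5$, the curve $D$ has positive genus. Since
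$Z'$ is smooth, $m$ is a morphism.

We have $m(gz)=\nu(g)m(z)$ for all $g\in K^{\ell}$. The map $\nu$ is
surjective, and no point of $D$ is fixed by all of $K=M_{N/\ell}$. Thus $m$ is
dominant, and $m^*$ is injective on $H^1(D)$. The space $H^1(D)$ is non-zero
and has no $K$-invariants. Hence $H^1(Z')_{\theta\circ\nu}\neq0$ for some
non-trivial character $\theta$ of $K$. This contradicts condition (iv).
\end{proof}

\subsection{Passing to the full fundamental group}

Two primes suffice to cover all characteristics of the smooth variety.

\begin{cor}\label{cor:full}
There is a normal projective surface $X$ over $k$ such that the maximal
pronilpotent quotient of $\pi_1(X)$ is not isomorphic to that of $\pi_1(Z)$,
for any smooth variety $Z$ over any algebraically closed field. In particular,
$\pi_1(X)\not\cong\pi_1(Z)$.
\end{cor}

\begin{proof}
Let $X$ be the surface of Lemma \ref{lem:existence} for a set $\mathbb{L}$ of
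two admissible primes. One of them, say $\ell$, is invertible in the ground
field of $Z$. An isomorphism of the pronilpotent quotients would induce an
isomorphism $\pi_1^{\ell}(X)\cong\pi_1^{\ell}(Z)$, which Theorem
\ref{thm:obstruction} excludes.
\end{proof}

\begin{remark}
The coordinatewise product also defines a rational map from $T$ to
$F_{N/\ell}$. By condition (iv), it is not a morphism. Its points of
indeterminacy are therefore singular points of $T$. They lie over lines that
pass through a point of $F$ on each of the three coordinate axes, such as the
line $x+y+z=0$.
\end{remark}

\end{document}
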